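\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\la}{\lambda}
\newcommand{\vt}{\vartheta}
\newcommand{\lec}{\lesssim}
\newcommand{\LR}[1]{\langle #1\rangle}
\newcommand{\supp}{\operatorname{supp}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\title[Failure of scattering for NLS with a small force]
{Failure of scattering for the defocusing mass-subcritical nonlinear Schr\"odinger equation with a small integrable force}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the initial-data problem for the defocusing nonlinear Schr\"odinger equation with power $2/d<p<4/d$ in dimensions $d\ge2$. For each such power we construct a solution, driven by an arbitrarily small force in $L^1_tH^1_x$, no part of which scatters: its whole mass stays in the region $|x|\lec t^{4/(4+dp)}$. Thus, when an integrable force is allowed, scattering in $L^2$ holds for all solutions at the mass-critical power and fails at every lower short-range power. The construction rests on a chain of resonant interactions, by which a wave of small mass changes the velocity of a wave of large mass.
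\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the large time behavior of solutions to the defocusing nonlinear Schr\"odinger equation with an external force:
\begin{equation}\tag{NLS}\label{NLS}
 i\p_tu+\Delta u=|u|^pu+h,
\end{equation}
where $u:[0,\infty)\times\R^d\to\C$ is unknown, $h\in L^1([0,\infty);L^2(\R^d))$ is given, and
\begin{equation}\label{range}
 d\ge2,\qquad \frac2d<p<\frac4d .
\end{equation}
The Cauchy problem is globally well-posed in $L^2(\R^d)$, by the argument of Tsutsumi \cite{Ts} and the inequality
\begin{equation}\label{mass}
 \big|\|u(t)\|_{2}-\|u(s)\|_{2}\big|\le\|h\|_{L^1((s,t);L^2)}.
\end{equation}
We say that $u$ \emph{scatters} if $e^{-it\Delta}u(t)$ converges in $L^2(\R^d)$ as $t\to\infty$. The limit is the final state. A force in this class is short-range: without the nonlinear term, every solution would scatter.

We first recall what is known for $h=0$. No nontrivial solution scatters when $p\le2/d$, see \cite{Ba}. In the range \eqref{range}, the \emph{final-data problem} asks for a solution with a prescribed final state. Nakanishi \cite{Na} found one for every final state in $L^2$ when $d\ge3$. Murphy \cite{Mu} and Nakanishi and Yamamoto \cite{NY} obtained uniqueness for randomized final states in part of the range. See \cite{GSWY} for recent results in weighted spaces.

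The \emph{initial-data problem} asks whether a given solution scatters. Tsutsumi and Yajima \cite{TY} proved that it does if $u(0)\in H^1$ and $xu(0)\in L^2$, and the convergence then holds also in $H^1$ \cite{BGTV}. Shen and Wu \cite{SW} lowered the weight to some powers less than one. Scattering also holds under an a priori bound in the critical weighted norm \cite{KMMV}, and almost surely for certain random data \cite{BT,La,SW}.

The main question left by these works is whether every $L^2$ solution scatters, or at least every $H^1$ solution. There are good reasons to expect so. The equation has no solitary waves, and every $H^1$ solution decays in $L^{p+2}$ \cite{Vi}. At the power $p=4/d$, Dodson \cite{Do1,Do2} proved scattering for all data in $L^2$, and his theorem remains true for every force in $L^1_tL^2_x$ (see Theorem \ref{thm2}). Below this power, the only negative result in $L^2$ that we know of concerns the regularity of the scattering map \cite{Le}.

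We show that, for the equation with a force, the answer is negative in the entire range \eqref{range}.

\begin{thm}[Main Theorem]\label{main}
Assume \eqref{range}, and let $\beta:=4/(4+dp)$. There is $\delta>0$ such that for any $m>0$ and $\epsilon>0$, there exist a force $h$ and a solution $u\in C([0,\infty);H^1(\R^d))$ of \eqref{NLS}, with $u(0)\in C_c^\infty(\R^d)$, having the following properties.
\begin{enumerate}
\item[(i)] $\|h\|_{L^1((0,\infty);H^1)}+\sup_t\|\na u(t)\|_2\le\epsilon$, and $\|h\|_{L^1((t,\infty);H^1)}=O(t^{-\delta})$ as $t\to\infty$.
\item[(ii)] $\|u(t)\|_2\to m$ as $t\to\infty$.
\item[(iii)] For some $C>0$ and all $t\ge0$,
\[
 \supp u(t)\subset\{|x|\le C(1+t)^\beta\},\qquad \|u(t)\|_\infty\le C(1+t)^{-d\beta/2}.
\]
\end{enumerate}
In particular, $e^{-it\Delta}u(t)\to0$ weakly in $L^2$, and $u$ does not scatter.
\end{thm}

\begin{rem}
We have not been able to remove the force, so the theorem does not settle the $L^2$ problem for $h=0$. It does show that a proof of scattering for $h=0$, for any power in \eqref{range}, would have to use a property which is destroyed by an arbitrarily small force in $L^1_tH^1_x$. The bounds on mass and energy and the Strichartz and Morawetz estimates all survive such a force. Forces in the natural integrability class have been used in the same spirit, for the uniqueness problem in fluid dynamics, by Vishik \cite{Vk} and by Albritton, Bru\'e and Colombo \cite{ABC}. The case $d=1$ is not covered, because we use resonant rectangles of frequencies.
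\end{rem}

\begin{rem}
Since $m$ and $\epsilon$ are independent, the solution can be arbitrarily small in $H^1$, or it can have a large mass while the force is small. It is weakly localized in the terminology of Liu and Soffer \cite{LS}, although the equation has no potential. The theorem also applies to every defocusing system $i\p_t\mathbf u+\Delta\mathbf u=\na F(\mathbf u)+\mathbf h$ on $\C^n$ with a positive, gauge invariant $C^1$ potential $F$ homogeneous of degree $p+2$. Indeed, if $\mathbf e$ maximizes $F$ on the unit sphere, then the system reduces on $\C\mathbf e$ to \eqref{NLS}, up to a constant factor.
\end{rem}

The idea of the proof is as follows. A wave of unit mass spread over a large ball behaves like a compressible gas, and it expands under its own pressure. Each time its radius has doubled, we bring it to rest. This changes the solution by an amount of order one in $L^2$, so an integrable force cannot do it directly. Instead, the force creates a fast wave of small mass, concentrated on thin slabs. The fast wave travels through the gas and converts it, one slab at a time, to another frequency by a resonant interaction of four waves. It is not consumed in the process, so it can be used many times. The force is needed only to create and remove the fast wave, to trigger the interactions, and to correct small errors. Its total size on a ball of radius $R$ is a negative power of $R$, which is summable over the doublings.

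The complete transfer of mass across a resonant rectangle goes back, in the cubic case, to Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT}. Hani \cite{Ha} used that mechanism to prove instability of plane waves in $H^s$ for $0<s<1$. The expanding profile in Section \ref{sec3} is the classical scaling solution of gas dynamics and of condensates, see \cite{CD,Si}.

We end the introduction with some notation. We write $\|\cdot\|_r$ for the norm of $L^r(\R^d)$, and $e_1,\dots,e_d$ for the standard basis. The implicit constants in $\lec$, $\sim$ and $O(\cdot)$ depend only on $d$ and $p$, unless stated otherwise. For $0<g\le1$ we put
\[
 f(z):=|z|^pz,\qquad \E_g(W):=i\p_tW+\Delta W-gf(W),\qquad \E:=\E_1,
\]
so that $\E(aW)=a\,\E_{a^p}(W)$ for $0<a\le1$. Note that \eqref{range} implies $p<2$.

\section{Estimates on plane waves}\label{sec2}

In this section we show that the frequency of a plane wave can be changed by a force that is small in mean square. We begin with the ordinary differential equation which governs four resonant waves.

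Let $\LR{\cdot}$ denote the mean over $(\alpha,\alpha')\in(\R/2\pi\Z)^2$. For $A,B\in\C$ put
\[
 X:=\cos\alpha,\quad Y:=\cos\alpha',\quad P:=2AX+2BY,\quad H(A,B):=\frac{\LR{|P|^{p+2}}}{p+2},
\]
and consider the Hamiltonian system
\begin{equation}\label{ode}
 i\dot A=\p_{\bar A}H=\LR{f(P)X},\qquad i\dot B=\p_{\bar B}H=\LR{f(P)Y}.
\end{equation}
The vector field is $C^1$, and both $H$ and $|A|^2+|B|^2$ are conserved. The sets $\{A=0\}$ and $\{B=0\}$ are invariant. In particular, $(e^{-i\mu t},0)$ is a solution, where $\mu:=\LR{f(2X)X}$.

\begin{lem}\label{hetero}
There are $c>0$ and a solution $(A_*,B_*)$ of \eqref{ode} with $|A_*|^2+|B_*|^2=1$ such that $|B_*(-t)|+|A_*(t)|\lec e^{-ct}$ for $t\ge0$.
\end{lem}

\begin{proof}
On the unit sphere, write
\[
 I:=|B|^2,\qquad r:=\sqrt{I(1-I)},\qquad A\bar B=s+i\tau,
\]
so that $s^2+\tau^2=r^2$. Let $\gamma:=1+p/2\in(1,2)$. Then $H$ is a positive constant times
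\[
 G(I,s):=\big\langle\big((1-I)X^2+IY^2+2sXY\big)^\gamma\big\rangle,
\]
which is even and convex in $s\in[-r,r]$. From \eqref{ode} we get
\begin{equation}\label{Idot}
 \dot I=4\tau\LR{|P|^pXY}=c_0\,\tau\,\p_sG
\end{equation}
with a constant $c_0>0$. Let $G_0:=\LR{|X|^{2\gamma}}$, the value of $G$ at $I=0$ and $I=1$. We claim that for some $c_1>0$,
\begin{equation}\label{Gest}
 G(I,0)\le G_0-c_1r^2,\qquad G(I,r)\ge G_0+c_1r^2,\qquad |\p_sG|\lec r.
\end{equation}

The first inequality follows from the uniform convexity of $x^\gamma$ on $[0,1]$. For the second, observe that $G(I,r)$ is the mean of $|\operatorname{Re}(\sqrt{1-I}e^{i\alpha}+\sqrt Ie^{i\alpha'})|^{2\gamma}$. Averaging over a common shift of $\alpha$ and $\alpha'$ gives
\[
 G(I,r)=G_0\big\langle(1+2r\cos(\alpha-\alpha'))^\gamma\big\rangle,
\]
and we use the uniform convexity on $[0,2]$. For the third we may assume $I\le1/2$, by symmetry. Since $\p_{\bar B}H$ is Lipschitz and vanishes at $B=0$, the identity
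\[
 \bar A\,\p_{\bar B}H=2|A|^2\LR{|P|^pXY}+2\bar AB\LR{|P|^pY^2}
\]
yields $|\LR{|P|^pXY}|\lec|B|\lec r$. This proves \eqref{Gest}.

Suppose now that $0<I<1$ and $G(I,s)=G_0$. By \eqref{Gest}, we have $s\ne0$ and $r-|s|\gtrsim r$, hence $|\tau|\gtrsim r$. If $s>0$, convexity also gives $\p_sG\ge(G_0-G(I,0))/s\gtrsim r$.

By \eqref{Gest} again, there is a point with $I=1/2$, $G=G_0$, $s>0$ and $\tau>0$. The solution through this point keeps $0<I<1$ and $G=G_0$, so $s$ and $\tau$ remain positive. Then \eqref{Idot} gives $\dot I\gtrsim I(1-I)$ for all time, and the lemma follows.
\end{proof}

The next lemma turns solutions of \eqref{ode} into approximate solutions of the equation.

\begin{lem}\label{aver}
Let $\Xi$ be large, $N\ge\Xi$ and $0<g\le1$. Let $\vt_0,\dots,\vt_3$ be real affine functions of $(t,x)$ such that $\vt_0+\vt_1=\vt_2+\vt_3$ and
\[
 |\na\vt_j|\lec N,\qquad \big|\p_t\vt_j+|\na\vt_j|^2\big|\lec\Xi^{-1},\qquad |\na(\vt_2-\vt_0)|,\ |\na(\vt_3-\vt_0)|\ge\Xi.
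\]
Let $(A,B)(t)=(\tilde A,\tilde B)(gt)$, where $(\tilde A,\tilde B)$ solves \eqref{ode} on the unit sphere, and put
\[
 Z^0:=A(e^{i\vt_0}+e^{i\vt_1})+B(e^{i\vt_2}+e^{i\vt_3}).
\]
Then there is a function $Z^1$, $C^1$ in $t$ and smooth in $x$, such that
\[
 |Z^1|\lec\Xi^{-1},\qquad |\na Z^1|\lec N\Xi^{-1/2},\qquad |\E_g(Z^0+Z^1)|\lec\Xi^{-1/2},
\]
and $|(i\p_t+\Delta)Z^j|\lec1$ for $j=0,1$.

If $B\equiv0$, the same holds when only $\vt_0$ and $\vt_1$ are given, satisfying the first two bounds above and $|\na(\vt_1-\vt_0)|\ge\Xi$.
\end{lem}

\begin{proof}
We have $f(Z^0)=e^{i\vt_0}F(t,\vt_2-\vt_0,\vt_3-\vt_0)$, where
\[
 F(t,y,z):=f\big(A(1+e^{i(y+z)})+B(e^{iy}+e^{iz})\big)
\]
is periodic in $(y,z)$ and bounded in $C^1$. Let $\sum c_{mn}(t)e^{i(my+nz)}$ be its de la Vall\'ee Poussin mean of order $D\sim\Xi^{1/2}$. It differs from $F$ by $O(D^{-1})$, it contains only terms with $|m|,|n|\le2D$, and $|c_{mn}|+|\dot c_{mn}|\lec1$. For $m,n\in\{0,1\}$, the $c_{mn}$ are the Fourier coefficients of $F$. Since $F(t,\alpha+\alpha',\alpha-\alpha')=e^{i\alpha}f(P)$, we find
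\[
 c_{00}=c_{11}=\LR{f(P)X},\qquad c_{10}=c_{01}=\LR{f(P)Y}.
\]
So by \eqref{ode}, $(i\p_t+\Delta)Z^0$ agrees with the contribution of these four terms to $gf(Z^0)$, up to $O(\Xi^{-1})$.

For the other terms, let
\[
 \vt_{mn}:=\vt_0+m(\vt_2-\vt_0)+n(\vt_3-\vt_0),\qquad \omega_{mn}:=\p_t\vt_{mn}+|\na\vt_{mn}|^2.
\]
With $a:=\na(\vt_2-\vt_0)$ and $b:=\na(\vt_3-\vt_0)$, we have
\[
 \omega_{mn}=(1-m-n)\omega_{00}+m\omega_{10}+n\omega_{01}+m(m-1)|a|^2+n(n-1)|b|^2+2mn\,a\cdot b.
\]
The case $m=n=1$ shows that $|a\cdot b|\lec\Xi^{-1}$. Hence $\omega_{mn}\ge2\Xi^2-O(D^2\Xi^{-1})\ge\Xi^2$ for the remaining $(m,n)$. Define
\[
 Z^1:=-g\sum_{(m,n)\notin\{0,1\}^2}\omega_{mn}^{-1}c_{mn}e^{i\vt_{mn}}.
\]
There are $O(\Xi)$ terms, each of frequency $O(DN)$, which gives the bounds on $Z^1$ and $\na Z^1$. Moreover, $(i\p_t+\Delta)Z^1=g\sum c_{mn}e^{i\vt_{mn}}+O(\Xi^{-1})$, with the sum over the same indices, and $f(Z^0+Z^1)=f(Z^0)+O(\Xi^{-1})$. The other bounds follow.

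If $B\equiv0$, only the terms with $m=n$ occur. They have $\vt_{mm}=\vt_0+m(\vt_1-\vt_0)$ and $\omega_{mm}=m(m-1)|\na(\vt_1-\vt_0)|^2+O(D\Xi^{-1})$, so the same proof applies.
\end{proof}

It is convenient to allow approximate solutions to jump. The jumps will be removed at the end of the proof.

\begin{defi}
Let $\varphi,\psi$ be bounded functions on $\R^d$. A \emph{path} from $\varphi$ to $\psi$ of duration $T$ is a function $W$ on $[0,T]\times\R^d$, with \emph{break times} $0=\tau_0<\dots<\tau_n=T$, such that $W$, $\p_tW$, $\na W$ and $\na^2W$ extend continuously from each $(\tau_j,\tau_{j+1})\times\R^d$ to its closure. We set $W(0-):=\varphi$ and $W(T+):=\psi$. For a given coefficient $g$, the \emph{cost} of $W$ in a norm $\|\cdot\|$ is
\[
 \int_0^T\|\E_g(W)(t)\|\,dt+\sum_{j=0}^n\|W(\tau_j+)-W(\tau_j-)\|.
\]
For a family of paths with common break times, each with its own $g$, the \emph{uniform cost} is defined in the same way, with each norm replaced by its supremum over the family. Both costs are subadditive under concatenation.
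\end{defi}

For the rest of this section, $\la$ is a large integer and
\begin{equation}\label{param}
 J:=\la^2,\quad \Xi:=\la^{48},\quad N:=\Xi^3,\quad w:=N\Xi^{-1/2},\quad \ell:=\la^7N,\quad \Lambda:=\la^{24}N.
\end{equation}
We divide $\R^d$ into the slabs $S_n:=\{n\ell\le x_1<(n+1)\ell\}$, $n\in\Z$. Congruences are taken modulo $J$. We use the norm
\[
 \|F\|_*:=\sup_Q|Q|^{-1/2}\|F\|_{L^2(Q)},
\]
where $Q$ runs over the cubes of side $\Lambda$ in any position and orientation. Clearly $\|F\|_*\le\|F\|_\infty$. Since $J\ell\le\Lambda$, any $J\ell$-periodic set $E\subset\R$ of density $\theta$ satisfies
\begin{equation}\label{dens}
 \|1_E(x_1)\|_*\lec\theta^{1/2}.
\end{equation}

The following lemma is the heart of the construction. In it, $q_j$ is the frequency of the fast wave just before its $j$-th interaction.

\begin{lem}\label{pass}
Let $V=\pm2N$ and $\la^{-1/2}\le g\le1$. Let $k_j,k_j'$ $(1\le j<J)$ and $q_j$ $(1\le j\le J)$ be vectors of length at most $2N$ such that
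\begin{gather}
 |k_j\cdot e_1|,\ |k_j'\cdot e_1|\le1,\qquad |q_j\cdot e_1-V/2|\le w,\qquad |k_j'-k_j|\ge\Xi,\label{c1}\\
 q_{j+1}=q_j+k_j-k_j',\qquad |(q_j-k_j')\cdot(k_j'-k_j)|\le\Xi^{-1}.\label{c2}
\end{gather}
Let $|\varphi|,|\psi|\le1$, and suppose that on each slab $S_n$ with $n\equiv j\not\equiv0$,
\[
 \varphi=e^{i(k_j\cdot x+a_n)},\qquad \psi=e^{i(k_j'\cdot x+a_n')},
\]
where $a_n,a_n'\in\R$ are arbitrary. Then there is a path $W$ from $\varphi$ to $\psi$, of duration at most $\la^{11}/2$, with $|W|\lec1$ and $|\na W|\lec N$. The break times depend only on $\la$ and $V$. For each choice of $V$, the family of all these paths has uniform cost $O(\la^{-1})$ in $\|\cdot\|_*$.
\end{lem}

\begin{proof}
\emph{Step 1: the motion between interactions.} Take $\chi\in C_c^\infty(0,\ell)$ with $0\le\chi\le1$, $\chi=1$ on $[w,\ell-w]$, $|\chi'|\lec w^{-1}$ and $|\chi''|\lec w^{-2}$. For $n,m\in\Z$ put
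\[
 \chi_n:=\chi(x_1-n\ell),\qquad \eta_m:=\chi(x_1-Vt-mJ\ell).
\]
The functions $\eta_m$ localize the fast wave. Let
\[
 \nu:=\frac{g(\mu-1)}V,\qquad \Sigma(y):=\nu\int_0^y\sum_m\chi(s-mJ\ell)\,ds.
\]
Suppose we are given real constants $c_n,b_m$, a vector $q$ among the $q_j$, and vectors $\kappa_n$ among $0$, the $k_j$ and the $k_j'$. Define
\begin{align*}
 C_n&:=\exp i\big(\kappa_n\cdot x-|\kappa_n|^2t-gt+\Sigma(x_1-Vt)+c_n\big),\\
 D_m&:=\exp i\big((q+\nu e_1)\cdot x-|q+\nu e_1|^2t-g\mu t+b_m\big).
\end{align*}
By \eqref{c1},
\begin{equation}\label{Ceq}
 (i\p_t+\Delta)C_n=g\Big(1+(\mu-1)\sum_m\eta_m\Big)C_n+O(N^{-1}).
\end{equation}
On the set $w\le x_1-Vt-mJ\ell\le\ell-w$, where $\eta_m=1$, we have
\begin{equation}\label{plateau}
 C_n=e^{-ig\mu t}e^{i\vt_0},\qquad D_m=e^{-ig\mu t}e^{i\vt_1},
\end{equation}
with affine phases whose gradients are $\kappa_n+\nu e_1$ and $q+\nu e_1$. Since $\p_t\vt_0=-|\kappa_n|^2$, these phases satisfy the hypotheses of Lemma \ref{aver} in the case $B\equiv0$. Let $Z_{n,m}$ be the corresponding function $Z^1$, and put
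\begin{equation}\label{defPhi}
 \Phi:=\sum_n\chi_nC_n+\sum_m\eta_mD_m+\sum_{n,m}\chi_n\eta_mZ_{n,m}.
\end{equation}
Then $|\Phi|\lec1$ and $|\na\Phi|\lec N$.

Suppose that neither $x_1$ nor $x_1-Vt$ is within distance $w$ of $\ell\Z$. Then $\Phi$ is locally equal to $C_n$, with all $\eta_m=0$, or to $C_n+D_m+Z_{n,m}$, with $\eta_m=1$. So $|\E_g(\Phi)|\lec\Xi^{-1/2}$ there, by \eqref{Ceq} and Lemma \ref{aver}.

At all other points $|\E_g(\Phi)|\lec1$. Indeed, the first derivatives of the cutoffs contribute at most a constant times
\[
 w^{-1}\big(|\p_1C_n|+|2q\cdot e_1+2\nu-V|+|V||Z_{n,m}|+|\na Z_{n,m}|\big)\lec1,
\]
and the remaining terms are bounded. These points have density $O(w/\ell)$ in $x_1$, so \eqref{dens} gives
\begin{equation}\label{slide}
 \|\E_g(\Phi)\|_*\lec\Xi^{-1/2}+(w/\ell)^{1/2}\lec\la^{-12}.
\end{equation}

\emph{Step 2: one interaction.} Let $t_j:=j\ell/|V|$ if $V>0$, and $t_j:=j(J-1)\ell/|V|$ if $V<0$. In both cases $Vt_j-j\ell\in J\ell\Z$. So at time $t_j$ the fast wave occupies exactly the slabs $S_n$ with $n\equiv j$. Also $t_{j+1}-t_j\ge\la^7/2$ and $t_J\le\la^{11}/2$.

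Fix $1\le j<J$. Let $\Phi$ be as in \eqref{defPhi}, with $q=q_j$ and $\kappa_n=k_j$ for $n\equiv j$. Let $\Phi'$ be obtained from $\Phi$ by replacing $q$ with $q_{j+1}$ and, for $n\equiv j$, the pair $(k_j,c_n)$ with $(k_j',c_n')$. The constants $c_n'$ may be prescribed at will, while the new constants $b_m'$ are chosen below. We pass from $\Phi$ to $\Phi'$ on the interval $[t_j,t_j+\la]$.

For $n\equiv j$, take a cutoff $\tilde\chi_n(x_1)$ supported in $S_n$. It vanishes within distance $3\la N$ of $\p S_n$, equals $1$ at distance at least $4\la N$, and has derivatives of order $k=1,2$ bounded by $C(\la N)^{-k}$. During our interval the fast wave moves by at most $2\la N$. Hence on $\supp\tilde\chi_n$ we have $\chi_n=\eta_m=1$ for one $m$, and \eqref{plateau} holds. Put
\[
 \vt_2:=(k_j'+\nu e_1)\cdot x-|k_j'|^2t+\mathrm{const},\qquad \vt_3:=\vt_0+\vt_1-\vt_2.
\]
Then $\na\vt_3=q_{j+1}+\nu e_1$, and
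\[
 |\na\vt_0|^2+|\na\vt_1|^2-|\na\vt_2|^2-|\na\vt_3|^2=2(q_j-k_j')\cdot(k_j'-k_j).
\]
By \eqref{c1} and \eqref{c2}, the four phases satisfy the hypotheses of Lemma \ref{aver}. We apply that lemma with
\[
 (A,B)(t):=e^{ic}(A_*,B_*)\big(g(t-t_j-\la/2)\big),
\]
where $c$ is chosen so that $A(t_j)e^{ig\mu t_j}>0$. Since $g\la\ge\la^{1/2}$, Lemma \ref{hetero} gives, for some $b\in\R$,
\[
 (A,B)(t_j)=(e^{-ig\mu t_j},0)+O(\Xi^{-1}),\qquad (A,B)(t_j+\la)=(0,e^{ib})+O(\Xi^{-1}).
\]
Choose the constant in $\vt_2$ so that, on $\supp\tilde\chi_n$ at time $t_j+\la$, the wave $e^{ib}e^{i\vt_2}$ equals the new $C_n$. Then choose $b_m'$ so that $e^{ib}e^{i\vt_3}$ equals the new $D_m$ at that time. Let $Z_n:=Z^0+Z^1$ be the function given by Lemma \ref{aver}, and define
\[
 W:=\Phi+\sum_{n\equiv j}\tilde\chi_n(Z_n-\Phi)\qquad\text{for }t_j<t<t_j+\la.
\]

Let $E_j$ be the set of points within distance $4\la N$ of the boundary of some $S_n$ with $n\equiv j$. Its density in $x_1$ is $O(\la^{-8})$. Outside $E_j$, the function $W$ is locally equal to $\Phi$ or to some $Z_n$. On $E_j$ we have $|\E_g(W)|\lec1$, because $\Phi$ and $Z_n$ have gradients $O(N)$ and $|\na\tilde\chi_n|\lec(\la N)^{-1}$.

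Moreover, $W-\Phi=O(\Xi^{-1})$ at time $t_j$. At time $t_j+\la$, the difference $W-\Phi'$ is $O(1)$ on $E_j$, is $O(\Xi^{-1})$ where some $\tilde\chi_n=1$, and vanishes elsewhere. By \eqref{dens} and \eqref{slide}, the two jumps and $\E_g(W)(t)$ are therefore $O(\la^{-4})$ in $\|\cdot\|_*$.

\emph{Step 3: the whole path.} We start from \eqref{defPhi} with $q=q_1$, with $\kappa_n=k_j$ for $n\equiv j\not\equiv0$, and with $\kappa_n=0$ for $n\equiv0$. We apply Step 2 for $j=1,\dots,J-1$, follow \eqref{defPhi} between the interactions, and stop at time $t_J$.

At $t=0$ and at $t=t_J$, the function $\Sigma(x_1-Vt)$ is constant on each $S_n$ with $n\not\equiv0$. So we can choose $c_n$ and $c_n'$ such that, on these slabs, $C_n=\varphi$ at the initial time and $C_n=\psi$ at the final time. The first and last jumps are then bounded, and they are supported in the slabs with $n\equiv0$ and within distance $w$ of the slab boundaries. By \eqref{dens}, they are $O(J^{-1/2})$ in $\|\cdot\|_*$.

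None of the above bounds, and none of the times at which they apply, depends on the data. Hence the uniform cost is at most a constant times
\[
 \la^{11}\la^{-12}+J\la\cdot\la^{-4}+J^{-1/2}\lec\la^{-1}.\qedhere
\]
\end{proof}

The resonance condition in \eqref{c2} forces the new frequency to vary from slab to slab. A second fast wave, moving in the opposite direction, cancels this variation.

\begin{lem}\label{boost}
For $\la^{-1/2}\le g\le1$, $|\xi|\le\la$ and $c\in\R$, there is a path $W$ from $e^{i(\xi\cdot x+c)}$ to the constant $1$, of duration at most $\la^{11}$, with $|W|\lec1$ and $|\na W|\lec N$. The break times depend only on $\la$, and the family of these paths has uniform cost $O(\la^{-1})$ in $\|\cdot\|_*$.
\end{lem}

\begin{proof}
The norm is invariant under rotations, so we may assume $\xi=|\xi|e_2$. Put
\[
 K:=2\Xi-|\xi|,\qquad \zeta_j:=\frac{jK^2}N,\qquad s_j:=\sum_{l<j}\zeta_l,\qquad N':=\frac{4\Xi^2N}{K^2}.
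\]
For $j\le J$ we have $\zeta_j\lec J/\Xi$ and $s_j\lec J^2/\Xi$. Also $0\le N'-N\lec N\la/\Xi\ll w$.

First apply Lemma \ref{pass} with $V=2N$ and
\[
 k_j=\xi,\qquad k_j'=\zeta_je_1+2\Xi e_2,\qquad q_j=(N-s_j)e_1+(|\xi|-(j-1)K)e_2.
\]
Here
\[
 (q_j-k_j')\cdot(k_j'-k_j)=(N-s_{j+1})\zeta_j-jK^2=-s_{j+1}\zeta_j.
\]
Next apply it with $V=-2N$ and
\[
 k_j=\zeta_je_1+2\Xi e_2,\qquad k_j'=0,\qquad q_j=(s_j-N')e_1+2j\Xi e_2.
\]
Here
\[
 (q_j-k_j')\cdot(k_j'-k_j)=(N'-s_j)\zeta_j-4j\Xi^2=-s_j\zeta_j.
\]
Both quantities are $O(J^3\Xi^{-2})\ll\Xi^{-1}$, and the other conditions in \eqref{c1} and \eqref{c2} are immediate. Concatenating the two paths proves the lemma.
\end{proof}

\section{Proof of the main theorem}\label{sec3}

There are three steps. We first let a wave at rest expand until its radius has doubled. We then bring it to rest by Lemma \ref{boost}. Finally we repeat these two operations infinitely often and remove the jumps. In this section all costs are measured in $L^2(\R^d)$, with $g=1$. We put
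\[
 \sigma:=\frac{dp}4\in\Big(\frac12,1\Big),\qquad \phi(y):=(1-|y|^2)_+^{1/p},\qquad \phi^R(x):=R^{-d/2}\phi(x/R).
\]
Since $1/p>1/2$, the function $\phi$ is H\"older continuous of order $1/2$.

\begin{lem}\label{expand}
There are constants $b_0,b_1>0$ such that for all large $R$ there is a path $W$, of duration $b_0R^{1+\sigma}$, from $\phi^R$ to
\[
 \phi^{2R}(x)\exp i\big(b_1(2R)^{-1-\sigma}|x|^2+c\big)
\]
for some $c\in\R$. It is supported in $|x|\le2R$, it satisfies $\|W\|_\infty\lec R^{-d/2}$ and $\|\na W\|_2\lec R^{-\sigma}$, and its cost is $O(R^{-(1-\sigma)/3})$.
\end{lem}

\begin{proof}
Let $r(t)$ solve
\[
 \ddot r=4r^{-1-2\sigma},\qquad r(0)=R,\qquad \dot r(0)=0.
\]
By scaling, $r$ reaches $2R$ at a time $b_0R^{1+\sigma}$, with speed $4b_1(2R)^{-\sigma}$, where $b_0$ and $b_1$ do not depend on $R$.

Put $M:=R^{1-\sigma}$, $\varepsilon:=M^{-2/3}$ and $s:=1-|y|^2$. Let $\phi_\varepsilon:=\theta(s/\varepsilon)\phi$, where $0\le\theta\le1$ is a fixed smooth function equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For $k\le2$ we have $|\na^k\phi_\varepsilon|\lec s^{1/p-k}1_{\{s\ge\varepsilon\}}$. Since $1/p>1/2$, this gives $\|\na\phi_\varepsilon\|_2\lec1$ and $\|\Delta\phi_\varepsilon\|_2\lec\varepsilon^{-1}$. Since $\phi_\varepsilon^p=s$ for $s\ge2\varepsilon$, we also have
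\[
 \|\phi-\phi_\varepsilon\|_2\lec\varepsilon,\qquad \|(s-\phi_\varepsilon^p)\phi_\varepsilon\|_2\lec\varepsilon^2.
\]
Define
\[
 W:=r^{-d/2}\phi_\varepsilon(x/r)e^{i\Theta},\qquad \Theta:=\frac{\dot r|x|^2}{4r}-\int_0^tr^{-2\sigma}\,dt'.
\]
A direct computation gives, with $y=x/r$,
\[
 \E(W)=r^{-d/2}e^{i\Theta}\big[r^{-2}\Delta\phi_\varepsilon+r^{-2\sigma}(s-\phi_\varepsilon^p)\phi_\varepsilon\big](y).
\]
So the cost, including the two jumps at the ends, is at most a constant times
\[
 R^{1+\sigma}\big(R^{-2}\varepsilon^{-1}+R^{-2\sigma}\varepsilon^2\big)+\varepsilon=M^{-1}\varepsilon^{-1}+M\varepsilon^2+\varepsilon\lec M^{-1/3}.
\]
The other bounds follow from $r\sim R$ and $0\le\dot r\lec R^{-\sigma}$.
\end{proof}

\begin{lem}\label{stop}
For all large $R$ and all $c\in\R$, there is a path $W$ from
\[
 \phi^R(x)\exp i\big(b_1R^{-1-\sigma}|x|^2+c\big)
\]
to $\phi^R$, of duration at most $R^{1+\sigma}$ and with cost $O(R^{-(1-\sigma)/1600})$. It is supported in $|x|\le2R$, it satisfies $\|W\|_\infty\lec R^{-d/2}$, and
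\begin{equation}\label{grad}
 \sup_t\|\na W\|_2+\int\|W\|_\infty^p\|\na W\|_2\,dt\lec R^{1-2\sigma}.
\end{equation}
\end{lem}

\begin{proof}
Let $M:=R^{1-\sigma}$. We look for $W$ in the form
\[
 W(t,x)=R^{-d/2}\tilde W(R^{-2\sigma}t,R^{-\sigma}x).
\]
This is the invariant scaling of the equation, and the cost of $W$ is $M^{-d/2}$ times that of $\tilde W$. We need $\tilde W$ to be a path from
\[
 \varphi(x):=\phi(x/M)e^{i(b_1|x|^2/M+c)}
\]
to $\phi(x/M)$. Let $\la$ be the integer part of $M^{1/400}$, and use the parameters \eqref{param}. Thus $N=\la^{144}$ and $\Lambda=\la^{168}$.

Divide $\R^d$ into cubes $Q$ of side $\Lambda$, with centers $x_Q$. Put
\[
 a_Q:=\phi(x_Q/M),\qquad \xi_Q:=2b_1x_Q/M.
\]
For a suitable $c_Q\in\R$ we have, on $Q$,
\begin{equation}\label{freeze}
 \big|\varphi-a_Qe^{i(\xi_Q\cdot x+c_Q)}\big|+|\phi(x/M)-a_Q|\lec(\Lambda/M)^{1/2}+\Lambda^2/M\lec\la^{-1}.
\end{equation}
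We keep only the cubes with $a_Q\ge\la^{-1/4}$. There are $O((M/\Lambda)^d)$ of them, and they lie in $|x|\le2M$. For these cubes $g_Q:=a_Q^p\in[\la^{-1/2},1]$ and $|\xi_Q|\le\la$. Let $W_Q$ be the path from $e^{i(\xi_Q\cdot x+c_Q)}$ to $1$ given by Lemma \ref{boost} with $g=g_Q$.

Take cutoffs $0\le\chi_Q\le1$ compactly supported in the interior of $Q$, equal to $1$ at distance at least $N$ from $\p Q$, with $|\na^k\chi_Q|\lec N^{-k}$ for $k=1,2$. Define
\[
 \tilde W:=\sum_Qa_Q\chi_QW_Q.
\]
On $Q$ we have
\[
 a_Q^{-1}\E(\tilde W)=\chi_Q\E_{g_Q}(W_Q)+g_Q(\chi_Q-\chi_Q^{p+1})f(W_Q)+2\na\chi_Q\cdot\na W_Q+W_Q\Delta\chi_Q.
\]
The last three terms are bounded, and they are supported in a fraction $O(N/\Lambda)=O(\la^{-24})$ of $Q$. Hence
\[
 \|\E(\tilde W)(t)\|_2\lec M^{d/2}\Big(\sup_Q\|\E_{g_Q}(W_Q)(t)\|_*+\la^{-12}\Big).
\]
In the same way, each jump of $\sum a_Q\chi_QW_Q$ is bounded in $L^2$ by $CM^{d/2}$ times the supremum over $Q$ of the jumps of $W_Q$ in $\|\cdot\|_*$. At the two ends there is an additional error $O(M^{d/2}\la^{-1/4})$, which comes from \eqref{freeze}, the cutoffs and the discarded cubes. The bound on the uniform cost in Lemma \ref{boost} now shows that the cost of $\tilde W$ is at most a constant times
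\[
 M^{d/2}\big(\la^{-1}+\la^{11}\la^{-12}+\la^{-1/4}\big)\lec M^{d/2}M^{-1/1600}.
\]

Finally, $|\tilde W|\lec1$ and $|\na\tilde W|\lec N$. So $\|W\|_\infty^p\lec R^{-2\sigma}$ and $\|\na W\|_2\lec NR^{-\sigma}$, and the duration of $W$ is at most $\la^{11}R^{2\sigma}$. Since $\la^{11}N\le M$, the bound on the duration and \eqref{grad} follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The scaling
\[
 u\mapsto a^{2/p}u(a^2t,ax),\qquad h\mapsto a^{2+2/p}h(a^2t,ax)
\]
multiplies the $L^2$ norm of $u$ by $a^{2/p-d/2}$, and $2/p\ne d/2$. So it suffices to treat $m=\|\phi\|_2$.

Let $R_0$ be large and $R_n:=2^nR_0$. Apply Lemma \ref{expand} with $R=R_n$, followed by Lemma \ref{stop} with $R=R_{n+1}$. This gives a path from $\phi^{R_n}$ to $\phi^{R_{n+1}}$, of duration $\sim R_n^{1+\sigma}$. We concatenate these paths for $n=0,1,2,\dots$ and obtain a function $W$ on $[0,\infty)\times\R^d$. If $I_n$ is the time interval of the $n$-th path, then
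\begin{equation}\label{time}
 t+R_0^{1+\sigma}\sim R_n^{1+\sigma}\qquad(t\in I_n).
\end{equation}
The path of Lemma \ref{expand} also satisfies \eqref{grad}, because $R^{1+\sigma}R^{-2\sigma}R^{-\sigma}=R^{1-2\sigma}$. Put
\[
 \delta_0:=\min\Big(\frac{1-\sigma}{1600},\,2\sigma-1\Big)>0.
\]
On $I_n$, the cost of $W$ and the left side of \eqref{grad} are then both $O(R_n^{-\delta_0})$.

Next we smooth in space. Let $\varrho\ge0$ be a smooth function supported in the unit ball, with integral one, and let $v:=\varrho*_xW$. Then
\[
 \E(v)=\varrho*\E(W)+\varrho*f(W)-f(\varrho*W).
\]
Convolution with $\varrho$ is bounded from $L^2$ to $H^1$, and $\|\varrho*F-F\|_2\le\|\na F\|_2$. With the chain rule, the latter gives
\[
 \|\varrho*f(W)-f(\varrho*W)\|_{H^1}\lec\|W\|_\infty^p\|\na W\|_2.
\]
Hence the cost of $v$ on $I_n$, now measured in $H^1$, is $O(R_n^{-\delta_0})$.

It remains to remove the jumps. Let $\tau>0$ be a break time and $[v]:=v(\tau+)-v(\tau-)$. On a short interval $[\tau,\tau+\varepsilon_\tau]$ we replace $v$ by
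\[
 v-\Big(1-\frac{t-\tau}{\varepsilon_\tau}\Big)[v].
\]
This makes the function continuous at $\tau$. It changes $\E(v)$ on that interval by $i[v]/\varepsilon_\tau$, plus terms which are bounded in $H^1$ uniformly as $\varepsilon_\tau\to0$. There are finitely many break times in each $I_n$. Taking every $\varepsilon_\tau$ small enough, we obtain $u\in C([0,\infty);H^1)$ with $u(0)\in C_c^\infty$, such that $h:=\E(u)$ satisfies
\[
 \|h\|_{L^1(I_n;H^1)}\lec R_n^{-\delta_0}.
\]
Moreover, for $t\in I_n$,
\[
 \supp u(t)\subset\{|x|\lec R_n\},\qquad \|u(t)\|_\infty\lec R_n^{-d/2},\qquad \|\na u(t)\|_2\lec R_n^{-\delta_0}.
\]

Since $\beta=1/(1+\sigma)$, these bounds and \eqref{time} give (iii). They also give (i) with $\delta=\beta\delta_0$, once $R_0$ is large enough. By \eqref{mass}, $\|u(t)\|_2$ converges as $t\to\infty$. At the left end of $I_n$, the function $u$ differs from $\phi^{R_n}$ by $o(1)$ in $L^2$, so the limit is $\|\phi\|_2$. This is (ii).

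Finally, for $\varphi\in L^1\cap L^2$, the dispersive estimate and (iii) yield
\[
 |(e^{-it\Delta}u(t),\varphi)_{L^2}|\le\|u(t)\|_1\|e^{it\Delta}\varphi\|_\infty=O(t^{-d(1-\beta)/2}).
\]
Thus $e^{-it\Delta}u(t)$ tends weakly to zero. Its norm tends to $m>0$, so it has no strong limit.
\end{proof}

\section{Application to arbitrary initial data}

The solution of Theorem \ref{main} can be superposed on a free wave. As a result, the initial data play no role in the failure of scattering, and the mass-critical power is the exact threshold.

\begin{thm}\label{thm2}
Let $d\ge2$ and $u_0\in L^2(\R^d)$.
\begin{enumerate}
\item[(i)] If $2/d<p<4/d$, then there are forces $h$ of arbitrarily small norm in $L^1((0,\infty);L^2)$ for which the solution of \eqref{NLS} with $u(0)=u_0$ does not scatter.
\item[(ii)] If $p=4/d$, then for every $h\in L^1((0,\infty);L^2)$, the solution with $u(0)=u_0$ is global and scatters.
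\end{enumerate}
\end{thm}

\begin{proof}
(i) Let $u^0$ be the solution with $u^0(0)=u_0$ and no force. If it does not scatter, we take $h=0$. Otherwise let $u_+$ be its final state, and let $\epsilon>0$ be small. Choose $v_+$ with $\hat v_+\in C_c^\infty(\R^d\setminus\{0\})$ and $\|u_+-v_+\|_2\le\epsilon$, and put $v(t):=e^{it\Delta}v_+$. Let $u^1$ and $h^1$ be the solution and the force of Theorem \ref{main} with $m=\epsilon$. By \eqref{mass}, $\|u^1(0)\|_2\le2\epsilon$.

For $t\ge T$ put $z(t):=v(t)+u^1(t-T)$. It solves \eqref{NLS} with the force
\[
 h^1(t-T)+f(u^1(t-T))-f(z(t)).
\]
We have $|f(u^1)-f(v+u^1)|\lec|v|^{p+1}+|u^1|^p|v|$. The first term is $O(t^{-dp/2})$ in $L^2$. Since $\beta<1$ and $\hat v_+$ vanishes near the origin, nonstationary phase shows that $v(t)$ decays faster than any power of $t$ on the support of $u^1(t-T)$. The constants in these bounds do not depend on $T$. As $dp/2>1$, the force of $z$ has norm at most $2\epsilon$ in $L^1((T,\infty);L^2)$ if $T$ is large. For large $T$ we also have $\|z(T)-u^0(T)\|_2\le4\epsilon$.

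It remains to steer $u^0$ to $z(T)$. For $\|\psi\|_2\le1$, let $u^\psi$ be the solution on $[T-\tau,T]$ with $u^\psi(T-\tau)=u^0(T-\tau)$ and with the force $i\tau^{-1}e^{i(t-T)\Delta}\psi$. Duhamel's formula gives
\[
 u^\psi(T)=u^0(T)+\psi+\mathcal R(\psi),\qquad \mathcal R(0)=0.
\]
The Strichartz estimates used in the local theory \cite{Ts} gain a factor $\tau^{1-dp/4}$ on the nonlinear term. So $\mathcal R$ is Lipschitz in $L^2$ with constant $1/2$, if $\tau$ is small depending only on $\|u_0\|_2$. By the contraction principle, there is $\psi$ with $\|\psi\|_2\le8\epsilon$ and $u^\psi(T)=z(T)$.

Joining $u^0$, $u^\psi$ and $z$ gives a solution whose force has norm at most $10\epsilon$. It does not scatter, because $e^{-it\Delta}z(t)-v_+$ tends weakly to zero while its norm tends to $\epsilon$.

(ii) Let $S:=L^{2(d+2)/d}_{t,x}$ and $E:=\|u_0\|_2+\|h\|_{L^1_tL^2_x}$. By \eqref{mass}, $\|u(t)\|_2\le E$ as long as $u$ exists. Dodson's theorem \cite{Do1,Do2} states that every solution $v$ without force and with $\|v\|_2\le E$ is global and satisfies $\|v\|_S\le C(E)$.

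Let $I$ be an interval with $\|h\|_{L^1(I;L^2)}\le\eta$, and let $v$ be the solution without force which agrees with $u$ at its left end. Divide $I$ into $K=K(E)$ pieces on which $\|v\|_S$ is small. We apply the Strichartz estimate and a continuity argument on each piece in turn. If $\eta$ is small depending on $E$, this shows that $u$ exists on $I$ and that $\|u-v\|_{S(I)}\le C^K\eta$.

The half line is a finite union of such intervals $I$. Hence $u$ is global and belongs to $S$. Then $f(u)$ lies in the dual of $S$, and $u$ scatters by the Strichartz estimate.
\end{proof}

\end{document}
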